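# The Redundancy of Rate Adaptation over Individual Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lomnitz and Feder showed that a rate function defined by a causal conditional distribution can be attained adaptively, with no channel model, up to a redundancy of order $\sqrt{\log(n/\epsilon)/n}$. Here $n$ is the block length and $\epsilon$ is the error probability. They left the optimal redundancy open. We remove the factor $\log n$ and prove a matching converse that allows arbitrary feedback. For the empirical mutual information, with a prior $Q$ and more output letters than input letters, the optimal redundancy for large $n$ is $\sqrt{2H(Q)(\log(1/\epsilon)+O(1))/n}$. The modulo-additive rate function of Shayevitz and Feder behaves differently: its optimal redundancy is of order $\log(1/\epsilon)\log n/n$.

## I. Introduction

This paper concerns the individual channel model of Lomnitz and Feder [1], [2]. No relation is assumed between the input $\mathbf x\in\mathcal X^n$ and the output $\mathbf y\in\mathcal Y^n$. Using feedback and common randomness, a system must deliver about $nR_{\rm emp}(\mathbf x,\mathbf y)$ correct bits, whichever pair occurs. The function $R_{\rm emp}$ is called a rate function.

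The first example was the modulo-additive channel with an arbitrary noise sequence, where Shayevitz and Feder [3] attained $\log|\mathcal X|-\hat H(\mathbf y-\mathbf x)$. Eswaran et al. [4] treated arbitrary state sequences by iterating rateless codes, and the empirical mutual information $\hat I(\mathbf x;\mathbf y)$ was attained in [2].

The general theory is in [1]. At a fixed rate and with prior $Q$, the maximal rate functions are asymptotically
$$R_{\rm emp}(\mathbf x,\mathbf y)=\frac1n\log\frac{P(\mathbf x|\mathbf y)}{Q(\mathbf x)},\tag{1}$$
and each is attained with a loss of $\log(1/\epsilon)$ bits. The main adaptive result for this form, [1, Theorem 8], assumes that $P$ is $D$-causal. In the notation of Section III, it attains (1) with a loss of
$$3\sqrt{n\beta\Big(\log\frac{n|\mathcal X|^D}{d_{\rm FB}\,\epsilon}+(2d_{\rm FB}-1)\beta\Big)}\ \text{ bits}.\tag{2}$$
The bounds in [1] for $\hat I$ and for the modulo-additive function have the same order, $\sqrt{n\log n}$. That paper points out both the size of this loss and the lack of a tight lower bound. We know of no later improvement.

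A simple example suggests why adaptation has a price. Suppose a wire works perfectly until an unknown time, then emits random letters for a while, and then falls silent. The decoder must not mistake the random letters for data. If it may lag by only $\Delta$ bits, every stretch of about $\Delta$ bits needs $\log(1/\epsilon)$ check bits. All these checks must also fit within $\Delta$, which suggests $\Delta^2\gtrsim n\log(1/\epsilon)$.

Does every system face this limit? Can it be reached over noisy sequences, where each of many blocks may be decoded wrongly? Does it apply to every natural rate function? The purpose of this paper is to answer these questions.

## II. Overview

Section III defines $\Delta_n(R_{\rm emp})$, the number of bits that the best adaptive system loses relative to $nR_{\rm emp}$.

Section IV turns the example above into a converse for all systems (Theorem 1). The proof tracks how far the output, viewed together with the common randomness, is from pure noise. This distance must grow in every time window, yet it cannot exceed the redundancy by much.

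Section V presents a scheme whose decoder may revoke its earlier decisions. Its error probability does not accumulate over blocks (Theorem 2). Under the assumptions and feedback constraints of [1, Theorem 8], it replaces (2) by
$$\sqrt{2n\beta c}+c+1,\qquad c=\log(3/\epsilon)+(D+2d_{\rm FB}-1)\beta .$$

Section VI applies these results. For $|\mathcal Y|>|\mathcal X|$, Theorem 3 gives
$$\log\frac1{16\epsilon}-o(1)\ \le\ \frac{\Delta_n(\hat I)^2}{2nH(Q)}\ \le\ \log\frac{3}{\epsilon\, q_{\min}}+o(1).$$
Thus the order $\sqrt n$ is optimal, and the constant is exact as $\epsilon\to0$. For the modulo-additive function, Theorem 4 reduces the loss from $O(\sqrt{n\log n})$ to $O(\log n)$ bits and proves that this order is optimal. A final example shows that without causality the loss can be linear in $n$. Section VII compares the results and techniques with earlier work.

## III. Definitions

### A. Notation

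Logarithms are in base 2, and $\ln$ is the natural logarithm. We write $\mathbf x_j^k=(x_j,\dots,x_k)$ and $\mathbf x^k=\mathbf x_1^k$. The length of a string $w$ is $|w|$, and $w\preceq m$ means that $w$ is a prefix of $m$. Empirical distributions, entropies and mutual informations are denoted $\hat P,\hat H,\hat I$. The binary divergence is $d_b(\cdot\|\cdot)$.

The input alphabet has size $q$, where $2\le q<\infty$. The output alphabet is finite, except in Section V, where it is arbitrary. The smallest positive value of $Q(x_k|\mathbf x^{k-1})$ is $q_{\min}$. An i.i.d. prior is assumed to give every letter positive probability.

We use two standard facts. The first is Ville's inequality: a nonnegative supermartingale starting at $v$ reaches $u$ with probability at most $v/u$. The second concerns Laplace's sequential assignment, which gives a string $\mathbf v\in\mathcal X^k$ with letter counts $k_1,\dots,k_q$ the probability
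$$\mathrm{Lap}(\mathbf v)=\binom{k+q-1}{q-1}^{-1}\binom{k}{k_1,\dots,k_q}^{-1}.$$
It is a mixture of i.i.d. laws, and for $k\le n$,
$$-k\hat H(\mathbf v)-\rho\le\log\mathrm{Lap}(\mathbf v)\le-k\hat H(\mathbf v),\qquad \rho=(q-1)\log(n+1).\tag{3}$$

### B. Adaptive rate communication with feedback

The setting is that of [1, Definitions 5 and 6]. The message is $m\in\{0,1\}^\infty$ and the common randomness is $S$. The input $X_k$ is a function of $m$, $S$ and the feedback, which is itself a function of $(\mathbf y^{k-1},S)$. At time $n$ the decoder outputs a finite string $\hat m(\mathbf y,S)$, and the rate is $|\hat m|/n$.

**Definition 1.** $R_{\rm emp}$ is *adaptively achievable* with prior $Q$ and error probability $\epsilon\in(0,1)$ if some system has the following property. For every $m$ and every fixed $\mathbf y$ we have $\mathbf X\sim Q$, and whenever $Q(\mathbf x)>0$,
$$\Pr\big\{\hat m\preceq m\ \text{ and }\ |\hat m|\ge nR_{\rm emp}(\mathbf x,\mathbf y)\ \big|\ \mathbf X=\mathbf x\big\}\ge1-\epsilon .$$

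**Definition 2.** The *redundancy* $\Delta_n(R_{\rm emp})$, in bits, is the infimum of all $\Delta\ge0$ for which $R_{\rm emp}-\Delta/n$ is adaptively achievable.

These definitions do not restrict the feedback. As in [1], *limited feedback* with parameter $d_{\rm FB}\ge1$ means that one bit may be sent every $d_{\rm FB}$ symbols, and that a bit sent after $y_k$ first affects $x_{k+d_{\rm FB}}$.

### C. Causal metrics

**Definition 3.** A *causal metric* with delay $D$ and growth $\beta\ge0$ is a sequence of functions $\psi_k(\mathbf x^k,\mathbf y)\ge0$, with $\psi_0=1$, such that:

1. $\psi_k$ depends on $\mathbf y$ only through $\mathbf y^{k+D}$.
2. For every $\mathbf y$, $\psi_k(\mathbf X^k,\mathbf y)$ is a supermartingale when $\mathbf X\sim Q$.
3. $\psi_k\le2^\beta\psi_{k-1}$ on the support of $Q$.

A distribution $P$ is *$D$-causal* if $P(\mathbf x^k|\mathbf y)$ depends on $\mathbf y$ only through $\mathbf y^{k+D}$. In that case $\psi_k=P(\mathbf x^k|\mathbf y)/Q(\mathbf x^k)$ is a causal metric with $\beta=\log(1/q_{\min})$.

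## IV. Fundamental limitations on rate adaptivity

In this section $Q$ is i.i.d. and $\beta=\log(1/q_{\min})$.

### A. A lower bound on the redundancy

**Theorem 1.** *Let $\star\in\mathcal Y$, and let $\phi:\mathcal X\to\mathcal Y\setminus\{\star\}$ satisfy $H:=H(\phi(X))>0$ for $X\sim Q$. For every $\epsilon<1/2$,*
$$\liminf_{n\to\infty}\frac{\Delta_n(\hat I)^2}{2nH}\ \ge\ \max\Big\{\tfrac12d_b(1-\epsilon\|\epsilon),\ \log\frac1{16\epsilon}\Big\}.$$

The first term is positive for every $\epsilon<1/2$. The second gives the sharp constant for small $\epsilon$. In the example of the introduction, $\phi$ is the wire and $\star$ is silence. We first develop tools that will also be used in Section VI.

### B. Operating the system over probabilistic channels

Fix a system that achieves $R_{\rm emp}-\Delta/n$. Let the message $M$ consist of fair bits independent of $S$.

**Lemma 1.** *Run the system over a channel with kernels $W_k(y_k|\mathbf x^k,\mathbf y^{k-1})$. Then $(\mathbf X,\mathbf Y)$ has the law $Q(\mathbf x)\prod_kW_k$. With probability at least $1-\epsilon$, we have $\hat m\preceq M$ and $|\hat m|\ge nR_{\rm emp}(\mathbf X,\mathbf Y)-\Delta$.*

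*Proof.* Given $M$ and $S$, the pair $(\mathbf x,\mathbf y)$ has probability $\mathbf 1\{\mathbf X(M,S,\mathbf y)=\mathbf x\}\prod_kW_k$. The product does not depend on $S$. Average over $S$ using Definition 1, and then sum over $(\mathbf x,\mathbf y)$. ∎

Fix a memoryless channel $W$, and let $\pi$ be its output law under $Q$. Let $\mathbb P_s$ be the law of $(M,S,\mathbf Y)$ when the channel is $W$ for $s$ symbols and afterwards emits independent letters with law $\pi$. Write $\mathbb P=\mathbb P_n$. By Lemma 1, $\mathbf Y$ is i.i.d. $\pi$ under every $\mathbb P_s$. Under $\mathbb P_0$, the variables $M,S,\mathbf Y$ are independent. Put
$$\mathcal F_k=\sigma(S,\mathbf Y^k),\qquad \imath_k=\sum_{i\le k}\log\frac{W(Y_i|X_i)}{\pi(Y_i)},\qquad \xi_k=\log\frac{\mathbb P(\mathbf Y^k|S)}{\pi^k(\mathbf Y^k)} .$$
The density $d\mathbb P_s/d\mathbb P_0$ is $2^{\imath_s}$, and on $\mathcal F_k$ it is $2^{\xi_{s\wedge k}}$. Since $W(y|x)\le\pi(y)/q_{\min}$, the increments of $\xi_k$ are at most $\beta$.

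For a fixed letter $\star$, define the $\mathcal F_t$-measurable string
$$G_t=\hat m\big((\mathbf Y^t,\star,\dots,\star),S\big).$$
Apply Lemma 1 to the channel that follows $\mathbb P_s$ until time $t$ and then emits $\star$. This gives
$$\mathbb P_s\{G_t\preceq M\}\ge1-\epsilon\qquad(s\le t).\tag{4}$$

**Lemma 2.** *Let $\Gamma\ge0$, $a>0$ and $\tau=\min\{k:\xi_k>\Gamma+a\}$, with $\min\emptyset=\infty$.*

*(a) Both $\mathbb P_s\{\xi_s<-a\}$ and $\mathbb P_s\{G_t\preceq M,\ |G_t|\ge\imath_s-\xi_s+a\}$ are at most $2^{-a}$.*

*(b) $\mathbb P\{G_t\preceq M,\ |G_t|\ge\imath_t-\Gamma,\ \tau\le t\}\le2^{-a}$.*

*(c) Let $0\le t_0<\dots<t_J\le n$. Suppose that events $E_i\in\mathcal F_{t_i}$, $1\le i\le J$, satisfy $\mathbb P(E_i\cap\{\tau>t_i\})\ge\alpha$ and $\mathbb P_{t_{i-1}}(E_i)\le\alpha'<\alpha$. Then $J\,d_b(\alpha\|\alpha')\le\Gamma+a+\beta$.*

*Proof.* Under $\mathbb P_0$ the message is independent of $\mathcal F_n$, so
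$$\mathbb E_0\big[2^{|G_t|}\mathbf 1\{G_t\preceq M\}\,\big|\,\mathcal F_n\big]=1 .$$

(a) The first probability equals $\mathbb E_0[2^{\xi_s}\mathbf 1\{\xi_s<-a\}]\le2^{-a}$. On the second event, $2^{\imath_s}\le2^{|G_t|+\xi_s-a}$. Its probability is therefore at most $2^{-a}\mathbb E_0 2^{\xi_s}=2^{-a}$.

(b) The event depends only on $(M,S,\mathbf Y^t)$, and on it $2^{\imath_t}\le2^{|G_t|+\Gamma}$. Its probability is therefore at most $2^\Gamma\mathbb P_0\{\tau\le t\}$. Apply Ville's inequality to the $\mathbb P_0$-martingale $2^{\xi_k}$.

(c) By optional stopping, the divergence of $\mathbb P$ from $\mathbb P_{t_{i-1}}$ on $\mathcal F_{t_i\wedge\tau}$ equals $\mathbb E[\xi_{t_i\wedge\tau}-\xi_{t_{i-1}\wedge\tau}]$. The event $E_i\cap\{\tau>t_i\}$ belongs to this $\sigma$-field. By data processing, the divergence is at least $d_b(\alpha\|\alpha')$. Now sum over $i$. We have $\xi_{t_J\wedge\tau}\le\Gamma+a+\beta$, and $\mathbb E\xi_{t_0\wedge\tau}\ge0$ because it is a divergence. ∎

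### C. Proof of Theorem 1

Take a system that achieves $\hat I-\Delta/n$ with $\Delta=\Delta_n(\hat I)+1$. Let $W$ be the channel $y=\phi(x)$. Set $a=\log\log n$ and $\Gamma=\Delta+a$. Fix $h\in(0,H)$ and $\epsilon'\in(\epsilon,1/2)$. Define
$$\jmath_t=-\log\pi^t(\mathbf Y^t),\qquad A_t=\{|G_t|\ge\jmath_t-\Gamma\}\in\mathcal F_t .$$
Under $\mathbb P_s$ we have $\imath_s=\jmath_s$ almost surely. All $o(1)$ terms below are uniform in $s,t,u$.

*1) The output is long when the channel works.* Suppose $\mathbf y=(\phi(x_1),\dots,\phi(x_t),\star,\dots,\star)$. Then
$$n\hat H(\mathbf x|\mathbf y)=t\hat H(\mathbf x^t|\mathbf y^t)+(n-t)\hat H(\mathbf x_{t+1}^n).$$
By concavity, $n\hat H(\mathbf x)\ge t\hat H(\mathbf x^t)+(n-t)\hat H(\mathbf x_{t+1}^n)$. Hence
$$n\hat I(\mathbf x;\mathbf y)\ge t\hat H(\mathbf y^t)=\jmath_t-tD(\hat P_{\mathbf y^t}\|\pi).$$
Bounding the divergence by $\chi^2$ gives $\mathbb E[tD(\hat P_{\mathbf Y^t}\|\pi)]\le|\mathcal Y|\log e$. This term therefore exceeds $a$ with probability $o(1)$. Lemma 1 now gives $\mathbb P(A_t\cap\{G_t\preceq M\})\ge1-\epsilon-o(1)$. By Lemma 2(b), for large $n$,
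$$\mathbb P(A_t\cap\{\tau>t\})\ge1-\epsilon'.\tag{5}$$

*2) The output is short when the channel has failed.* We claim that
$$(t-s)h\ge\max\{a,\ \Gamma+a-u\}\quad\Longrightarrow\quad\mathbb P_s(A_t\cap\{\xi_s\ge u\})\le\epsilon+o(1).\tag{6}$$
By the law of large numbers, $\jmath_t-\jmath_s\ge(t-s)h$ with probability $1-o(1)$. When this holds, $A_t$ and $\xi_s\ge u$ imply
$$|G_t|\ge\jmath_s+a-u\ge\imath_s-\xi_s+a .$$
The claim follows from (4) and Lemma 2(a).

*3) Equal windows.* Take $u=-a$, $w=\lceil(\Gamma+2a)/h\rceil$ and $t_i=iw$. By (6) and Lemma 2(a), $\mathbb P_{t_{i-1}}(A_{t_i})\le\epsilon'$ for large $n$. Together with (5), Lemma 2(c) gives
$$\lfloor n/w\rfloor\, d_b(1-\epsilon'\|\epsilon')\le\Gamma+a+\beta .$$
Thus $\liminf\Delta^2/n\ge h\,d_b(1-\epsilon'\|\epsilon')$. Letting $h\uparrow H$ and $\epsilon'\downarrow\epsilon$ proves the first bound.

*4) Shrinking windows.* The second bound is trivial for $\epsilon\ge1/16$. For $1/32\le\epsilon<1/16$ it is at most 1, while the first bound exceeds 1. So assume $\epsilon<\epsilon'\le1/32$, and put
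$$\gamma=\log\frac1{\epsilon'},\qquad J=\Big\lceil\frac{\Gamma+a+1}{\gamma-2}\Big\rceil,\qquad u_i=i\gamma-2J,$$
$$t_0=0,\qquad t_{i+1}=t_i+\Big\lceil\frac{(J-i)\gamma+a}{h}\Big\rceil\quad(0\le i<J).$$
We show that $t_J>n$ for large $n$. Suppose instead that $t_J\le n$.

Since $u_J>\Gamma+a$, we have $\Gamma+a-u_i<(J-i)\gamma$. So (6) applies with $(s,t,u)=(t_i,t_{i+1},u_i)$. Let $\zeta_i=\xi_{t_{i+1}}-\xi_{t_i}$, so that $2^{\zeta_i}=d\mathbb P/d\mathbb P_{t_i}$ on $\mathcal F_{t_{i+1}}$. For every real $v$,
$$\mathbb P\{\xi_{t_i}\ge u_i,\ \zeta_i<v\}\le\min\{2^v,\ \epsilon'+2^v\epsilon'\}.$$
The first bound is a change of measure. For the second, use (5) on the complement of $A_{t_{i+1}}$, and use the change of measure and (6) on $A_{t_{i+1}}$.

Define the deficit $g_i=(\gamma-\zeta_i)^+\mathbf 1\{\xi_{t_i}\ge u_i\}$. Integrating over $v<\gamma$ gives
$$\mathbb Eg_i\le\int_{-\infty}^{-\gamma}2^v\,dv+\int_{-\gamma}^{\gamma}\epsilon'(1+2^v)\,dv\le(1+\epsilon')\log e+2\gamma\epsilon'<1.81 .$$
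By Markov's inequality, $\sum_{i<J}g_i\le2J$ with probability at least $0.095$. On this event, induction from $\xi_0=0$ gives
$$\xi_{t_i}\ge i\gamma-\sum_{l<i}g_l\ge u_i\qquad(0\le i\le J).$$
In particular $\tau\le t_J$. By (5) this has probability at most $1/32$, a contradiction.

It follows that
$$n<t_J\le\frac{\gamma J(J+1)/2+aJ}{h}+J,$$
so $\liminf J^2/n\ge2h/\gamma$. Since $\Delta\ge(\gamma-2)(J-1)-2a-1$,
$$\liminf\frac{\Delta^2}{n}\ge\frac{2h(\gamma-2)^2}{\gamma}\ge2h(\gamma-4).$$
Letting $h\uparrow H$ and $\epsilon'\downarrow\epsilon$ completes the proof. ∎

## V. Rate adaptivity with revocable decisions

### A. Random tree codes

All schemes in this paper have the following form. At time $k$ there is a finite set of binary strings, the *active nodes*, and every message has exactly one active prefix. Between two symbols, a node may be replaced by all its extensions by some number of bits. The extensions inherit its codeword. These replacements are determined by $\mathbf y$ and the letters drawn so far.

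At each time, every active node appends one letter to its codeword. The letter is drawn from $Q$ conditioned on that codeword, using a separate component of $S$ for each time and string. The active prefix of $m$ is the *true* node, and the encoder sends its letter. The other nodes are *false*.

**Lemma 3.** *For every $m$ and $\mathbf y$, we have $\mathbf X\sim Q$. Conditioned on $\mathbf X=\mathbf x$, the tree evolves by the same rules, except that at time $k$ the true node receives the letter $x_k$.*

*Proof.* The probability of a complete history of the tree is a product with one conditional $Q$-probability for each time and active node. The factors of the true nodes multiply to $Q(\mathbf x)$. The remaining factors give the probability of that history under the modified rules. These probabilities sum to one over the histories with input $\mathbf x$. ∎

### B. A rate adaptive scheme

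Fix a causal metric and positive integers $K_1,K_2,\dots$. Define
$$\lambda=D+2d_{\rm FB}-1,\qquad c=\log\frac3\epsilon+\lambda\beta,\qquad N_b=\sum_{i\le b}K_i,\qquad T_b=N_b+bc.\tag{7}$$
The message is divided into blocks of $K_1,K_2,\dots$ bits. A node of *depth* $b$ is a string of length $N_b$. Initially all nodes of depth 1 are active.

The decoder evaluates the metric on the entire codeword of every active node. Let $\sigma_b$ be the first $k$ at which some active node has $\log\psi_k\ge T_b$. We say that such a node *crosses* $T_b$.

The decoder learns of this crossing at time $\sigma_b+D$ and sends a 1 at its first feedback opportunity from then on. When the bit arrives, all active nodes are extended by the next block. The encoder only needs to count the 1's.

At time $n$, the decoder outputs a node that crossed the highest threshold reached. If no threshold was reached, it outputs the empty string. This node need not extend the nodes that crossed earlier thresholds.

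### C. The performance of the scheme

For $L\ge0$ let $F(L)=\max\{N_b:b\ge0,\ T_b\le L\}$, and for $L<0$ let $F(L)=0$.

**Theorem 2.** *For every prior, causal metric and sequence of block sizes, the scheme adaptively achieves*
$$\frac1nF\Big(\max_{k\le n}\log\psi_k(\mathbf x^k,\mathbf y)\Big)$$
*with error probability $\epsilon$ and limited feedback.*

The overhead per block is $c$. It depends neither on $n$ nor on the number of blocks.

**Corollary 2.1.** *Let $P$ be $D$-causal, and suppose that (1) is at most $R_{\max}>0$. One may always take $R_{\max}=\beta$. Then (1) is adaptively achievable with limited feedback and a loss of at most $\sqrt{2cnR_{\max}}+c+1$ bits.*

**Corollary 2.2.** *Let $D=0$, and let the prior and metric be defined for all times. There is a scheme that does not depend on $n$ and, at any given time $n$, adaptively achieves $\frac1n(L-2\sqrt{2cL}-2c-1)$, where $L=\max_{k\le n}\log\psi_k$.*

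### D. Proof of Theorem 2

*1) Timing.* At time $\sigma_b-1$ every active node has $\log\psi<T_b$. By the growth condition, every active node satisfies
$$\log\psi_k<T_b+\lambda\beta<T_{b+1}\qquad\text{for }k\le\sigma_b+\lambda-1.\tag{8}$$
Hence $\sigma_{b+1}\ge\sigma_b+\lambda$. Since $\lambda\ge d_{\rm FB}$, different crossings use different feedback opportunities.

Let $j_b\le n$ be the last time at which the active nodes have depth $b$, and let $j_0=0$. The feedback rule gives $\sigma_b\le j_b\le\sigma_b+\lambda-1$ whenever $\sigma_b\le n$. Thus a node that crosses $T_b$ has depth $b$.

*2) A single threshold.* Condition on $\mathbf X=\mathbf x$ and use Lemma 3. Fix $i\ge0$ and consider the event $j_i<n$, noting that $j_i$ is a stopping time. For $k>j_i$, let $V_k$ be the average of $\psi_k$ over the active nodes that first differ from $m$ in block $i+1$. Set $V_{j_i}=\psi_{j_i}(\mathbf x^{j_i},\mathbf y)$.

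These nodes inherit $\mathbf x^{j_i}$ and then draw their letters from $Q$. Extending all of them by the same number of bits does not change the average. Therefore $V_k$ is a nonnegative supermartingale. By (8), or by $\psi_0=1$ when $i=0$, it starts at no more than $2^{T_i+\lambda\beta}$.

At depth $b>i$ there are fewer than $2^{N_b-N_i}$ such nodes. If one of them crosses $T_b$, then $V$ reaches
$$2^{T_b-N_b+N_i}=2^{T_i+(b-i)c}.$$
Ville's inequality and a sum over $i<b$ give
$$\Pr\{\text{a false node crosses }T_b\mid\mathbf X=\mathbf x\}\le\sum_{l\ge1}2^{\lambda\beta-lc}=\frac{2^{\lambda\beta}}{2^c-1}\le\frac\epsilon2.\tag{9}$$

*3) Only two thresholds matter.* Let $\ell$ be the largest index with $T_\ell\le\max_k\log\psi_k(\mathbf x^k,\mathbf y)$. This index is determined by $(\mathbf x,\mathbf y)$. By (9), with probability at least $1-\epsilon$, no false node crosses $T_\ell$ or $T_{\ell+1}$. If $\ell=0$, only $T_1$ is considered.

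The true codeword reaches $T_\ell$ and never reaches $T_{\ell+1}$. So on this event $T_\ell$ is the highest threshold reached, and it was crossed by the true node. The output is the first $N_\ell$ bits of $m$. ∎

*Proof of the corollaries.* If $T_b\le L<T_{b+1}$, then
$$L-F(L)<K_{b+1}+(b+1)c.\tag{10}$$
Given $\Lambda>0$, choose
$$J=\lceil\sqrt{2\Lambda/c}\,\rceil,\qquad K_b=\lceil(J-b)c\rceil\quad(1\le b<J),\tag{11}$$
and choose the later blocks arbitrarily. For $b\le J-2$, the bound (10) is at most $Jc+1$. For $T_{J-1}\le L\le\Lambda$ we have $F(L)\ge cJ(J-1)/2\ge L-Jc/2$. Hence
$$F(L)\ge L-\sqrt{2c\Lambda}-c-1\qquad\text{for all }L\le\Lambda.\tag{12}$$
Since $F$ is nondecreasing, $\Lambda=nR_{\max}$ gives Corollary 2.1.

For Corollary 2.2 take $K_b=\lceil bc\rceil$. Then $T_b\le L$ implies $b\le\sqrt{2L/c}$, and (10) is at most $2(b+1)c+1$. ∎

## VI. Examples

### A. Empirical mutual information

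**Theorem 3.** *Let $Q$ be i.i.d. and $\epsilon<1/2$. If $|\mathcal Y|\ge3$, then $\Delta_n(\hat I)=\Theta(\sqrt n)$. If $|\mathcal Y|>|\mathcal X|$, then*
$$\log\frac1{16\epsilon}\le\liminf_{n\to\infty}\frac{\Delta_n(\hat I)^2}{2nH(Q)}\le\limsup_{n\to\infty}\frac{\Delta_n(\hat I)^2}{2nH(Q)}\le\log\frac3{\epsilon\,q_{\min}}.\tag{13}$$
*The upper bound holds for every finite $\mathcal Y$ and uses one feedback bit per symbol.*

*Proof.* The lower bounds follow from Theorem 1, with $\phi$ nonconstant or injective, respectively.

For the upper bound, let $P(\mathbf x|\mathbf y)$ apply Laplace's assignment separately to each subsequence of $\mathbf x$ on which $y_i$ has a given value. This distribution is 0-causal. By (3),
$$L:=\log\frac{P(\mathbf x|\mathbf y)}{Q(\mathbf x)}\ge n\hat I(\mathbf x;\mathbf y)+nD(\hat P_{\mathbf x}\|Q)-|\mathcal Y|\rho.\tag{14}$$
Take $d_{\rm FB}=1$, so that $c=\log(3/(\epsilon q_{\min}))$. Fix $\eta>0$. Use the blocks (11) with $\Lambda=n(H(Q)+\eta)$, followed by blocks of size $\lceil\sqrt n\rceil$. By Theorem 2 it suffices to bound $F(L)$ from below.

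If $\hat H(\mathbf x)\le H(Q)+\eta$, then $n\hat I\le\Lambda$. By (12) and (14),
$$F(L)\ge F(n\hat I-|\mathcal Y|\rho)\ge n\hat I-\sqrt{2c\Lambda}-O(\log n).$$

Otherwise $D(\hat P_{\mathbf x}\|Q)\ge\eta'$, for some $\eta'>0$ depending only on $Q$ and $\eta$. There are $O(\sqrt n)$ thresholds below $L\le n\beta$, and each block has $O(\sqrt n)$ bits. So (10) and (14) give $F(L)\ge n\hat I+n\eta'-O(\sqrt n)$, which exceeds $n\hat I$ for large $n$.

Letting $\eta\downarrow0$ proves the bound. ∎

**Corollary 3.1.** *Let $Q$ be uniform, $|\mathcal Y|>|\mathcal X|$ and $\epsilon<1/2$. The largest redundancy of (1) over all 0-causal $P$ also satisfies (13). In particular, the constant $\sqrt2$ in Corollary 2.1 cannot be reduced.*

*Proof.* The upper bound is Corollary 2.1. By (14), one member of the class is at least $\hat I-O(\log n/n)$, so the lower bound follows from Theorem 3. For the last claim, let $\epsilon\to0$. ∎

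### B. The modulo additive channel

Let $\mathcal X=\mathcal Y=\mathbb Z_q$, let $Q$ be uniform, and put $\mathbf z=\mathbf y-\mathbf x$. Write $I(p)=\log q-H(p)$ for a distribution $p$, and $\Phi(\mathbf v)=|\mathbf v|\,I(\hat P_{\mathbf v})$ for a string $\mathbf v$. The rate function of [3] is $R_{\rm add}=\Phi(\mathbf z)/n$.

**Theorem 4.** *There are constants $C_1,C_2>0$, depending only on $q$, such that for every $\epsilon\le1/4$:*

1. *$\Delta_n(R_{\rm add})\le C_2\log(1/\epsilon)\log n$ for all $n\ge2$, using feedback of the output letters. With one feedback bit per symbol, a loss of $C_2\log(n/\epsilon)\log n$ is achievable.*
2. *$\liminf_{n\to\infty}\Delta_n(R_{\rm add})/\log n\ge C_1\log(1/\epsilon)$.*

This rate function has no output letter that acts as silence. If the channel deteriorates badly, $\Phi(\mathbf z)$ decreases. The encoder can therefore risk very large blocks, because the failure of such a block also lowers the target. The following lemma, proved in the Appendix, makes this precise.

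**Lemma 4.** *For $0\le j<k$, let $p$ and $\bar p$ be the empirical distributions of $\mathbf z_{j+1}^k$ and $\mathbf z^k$. Then*
$$\Phi(\mathbf z^k)-\Phi(\mathbf z^j)\le2(k-j)\sqrt{q\,I(p)I(\bar p)} .$$
*If $I(p)\le I(\bar p)/(16q^2)$, then $\Phi(\mathbf z^k)\le\Phi(\mathbf z^j)$.*

#### 1) A parsing of the noise

Let $L(\mathbf v)=\log\big(q^{|\mathbf v|}\mathrm{Lap}(\mathbf v)\big)$. By (3), $\Phi-\rho\le L\le\Phi$. By convexity of $I$, the function $\Phi$ is subadditive under concatenation. For a parameter $c\ge1$, put
$$c'=c+1+\log q,\qquad K_{\min}=\lceil2\rho+c'\rceil,\qquad\theta=\frac1{32q^2},$$
$$\mu_{j,k}=\tfrac12\,2^{L(\mathbf z^k)-L(\mathbf z^j)}+\tfrac12\,2^{L(\mathbf z_{j+1}^k)} .$$
Start from $j_0=N_0=0$. While $j_b<n$, set
$$K_{b+1}=\max\Big\{K_{\min},\ \Big\lfloor\theta N_b\frac{n-j_b}{n}\Big\rfloor\Big\},\qquad N_{b+1}=N_b+K_{b+1}.\tag{15}$$
Phrase $b+1$ starts at time $j_b+1$. It is *completed* at the first $k\le n$ with $\mu_{j_b,k}\ge2^{K_{b+1}+c}$, and this $k$ is $j_{b+1}$. If there is no such $k$, the phrase is unfinished and the parsing stops. Let $\ell$ be the number of completed phrases.

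**Lemma 5.** *For every $\mathbf z$,*
$$\Phi(\mathbf z)-N_\ell\le\rho+2K_{\min}+c'\,(2+10240\,q^3\ln n).$$

*Proof.* We have $\mu_{j,j}=1$, and $\mu_{j,k}$ grows by a factor of at most $q$ per symbol. So every phrase $(j,k]$ with block size $K$, completed or not, has $\mu_{j,k}\le q2^{K+c}$. Hence
$$L(\mathbf z^k)-L(\mathbf z^j)\le K+c',\qquad\Phi(\mathbf z_{j+1}^k)\le K+c'+\rho\le2K.\tag{16}$$
We may assume $\Phi(\mathbf z)>N_\ell$.

Consider the unfinished phrase, if there is one. If its block size is $K_{\min}$, subadditivity and (16) give $\Phi(\mathbf z)\le\Phi(\mathbf z^{j_\ell})+2K_{\min}$. Otherwise, by (15) and (16), its empirical distribution $p$ satisfies
$$I(p)\le2\theta N_\ell/n\le I(\hat P_{\mathbf z})/(16q^2),$$
and Lemma 4 gives $\Phi(\mathbf z)\le\Phi(\mathbf z^{j_\ell})$. In every case,
$$\Phi(\mathbf z)\le L(\mathbf z^{j_\ell})+\rho+2K_{\min}.\tag{17}$$

Call a completed phrase $(j,k]=(j_b,j_{b+1}]$ *lossy* if $L(\mathbf z^k)-L(\mathbf z^j)>K$, where $K=K_{b+1}$. By (16), $L(\mathbf z^{j_\ell})-N_\ell$ is at most $c'$ times the number of lossy phrases. It remains to count them.

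A lossy phrase has $\Phi(\mathbf z^k)-\Phi(\mathbf z^j)>K-\rho\ge K/2$. Squaring the bound of Lemma 4 and using (16) gives
$$K\le32q\,\frac{k-j}{k}\,\Phi(\mathbf z^k).$$
By (15), $\theta N_b(n-j)/n\le2K$. Subadditivity and (16) then give
$$\Phi(\mathbf z^k)\le2N_b+2K\le\frac{5Kn}{\theta(n-j)} .$$
Combining the last two displays,
$$\frac1{5120q^3}\le\frac{n(k-j)}{k(n-j)}=1-\frac{j(n-k)}{k(n-j)} .$$
So across a lossy phrase with $0<j<k<n$, the increasing function $t\mapsto\ln\frac t{n-t}$ grows by at least $1/(5120q^3)$. On $1\le t\le n-1$ this function lies in $[-\ln n,\ln n]$. Allowing for the first and last phrases, there are at most $2+10240q^3\ln n$ lossy phrases. The lemma follows from (17). ∎

#### 2) Attainability

Take $c=\log(3/\epsilon)$ and use a tree code in which each node keeps its own schedule. Initially all strings of length $K_1$ are active. Each node subtracts its codeword from $\mathbf y$ and parses the result as above. When it completes its $b$-th phrase, it is recorded as a completed node of depth $b$. If time remains, it is then extended by its own $K_{b+1}$ bits.

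The encoder can follow the true node because it knows $\mathbf y^{k-1}$. The decoder outputs a completed node of greatest depth. The root counts as completed at depth 0.

Condition on $\mathbf X=\mathbf x$. The parsing of the true noise, and hence $\ell$, is now fixed. By Lemma 3, a false node created at time $j$ has i.i.d. uniform noise letters from then on. Its $\mu_{j,k}$ is thus a martingale starting at 1. By Ville's inequality, it completes its phrase with conditional probability at most $2^{-K-c}$, where $K$ is its block size.

Each completed node therefore has, in conditional expectation, at most $2^{-c}$ completed false children. Let $f_b$ be the expected number of completed false nodes of depth $b$. Then
$$f_0=0,\qquad f_{b+1}\le2^{-c}(f_b+1),$$
so $f_b\le1/(2^c-1)\le\epsilon/2$.

With probability at least $1-\epsilon$ there is no completed false node of depth $\ell$ or $\ell+1$. Then no completed node is deeper than $\ell$, and the output is the first $N_\ell$ bits of $m$. Lemma 5 gives the first claim of part 1.

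For one-bit feedback take $c=\log(n/\epsilon)$. The decoder examines only the children of the last node it accepted, starting from the root. When one of them completes its phrase, the decoder accepts it and sends a 1. All nodes are then extended according to (15), which depends only on the acceptance times. The output is the last accepted node.

By Lemma 3 and Ville's inequality, the first false acceptance occurs in a given phrase with probability at most $2^{-c}$. There are at most $n$ phrases. So with probability at least $1-\epsilon$ the decoder follows the true parsing, and Lemma 5 applies again. ∎

#### 3) A converse

Take a system that achieves $R_{\rm add}-\Delta/n$ with $\Delta=\Delta_n(R_{\rm add})+1$. By part 1, $\Delta\le n^{2/3}$ for large $n$. Fix a nonuniform distribution $p$ with full support, and let $I=I(p)>0$ and $r=-\log(q\min_zp(z))>0$.

Use the setting of Section IV-B with $W(y|x)=p(y-x)$, $\star=0$, $\Gamma=\Delta$ and $a=\log\log n$. For every $\mathbf z$ we have $\Phi(\mathbf z)\ge\sum_i\log(qp(z_i))$, and each summand is at least $-r$. By Lemma 1,
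$$\mathbb P\{G_t\preceq M,\ |G_t|\ge\imath_t-r(n-t)-\Delta\}\ge1-\epsilon.\tag{18}$$
The case $t=n$ and Lemma 2(b) give $\mathbb P\{\tau\le n\}\le\epsilon+o(1)$. By Chebyshev's inequality, $|\imath_s-sI|\le n^{2/3}$ with $\mathbb P_s$-probability $1-o(1)$, uniformly in $s$.

For $n-t\ge n^{2/3}$, define $A_t=\{|G_t|\ge tI-(r+2)(n-t)\}$. From (18),
$$\mathbb P(A_t\cap\{\tau>t\})\ge1-2\epsilon-o(1).$$

Fix an integer $B\ge1+(r+4)/I$, and suppose $n-s=B(n-t)$. On $A_t$ we have $|G_t|\ge sI+2n^{2/3}$. With $\mathbb P_s$-probability $1-o(1)$, the right side is at least $\imath_s-\xi_s+a$. By (4) and Lemma 2(a),
$$\mathbb P_s(A_t)\le\epsilon+o(1).$$

Apply Lemma 2(c) with $J=\lfloor\log_B(n/\lceil n^{2/3}\rceil)\rfloor$ and $t_i=n-B^{J-i}\lceil n^{2/3}\rceil$. This gives
$$\liminf_{n\to\infty}\frac{\Delta}{\log n}\ge\frac{d_b(1-2\epsilon\|\epsilon)}{3\log B}.$$
The ratio $d_b(1-2\epsilon\|\epsilon)/\log(1/\epsilon)$ is continuous and positive on $(0,1/4]$ and tends to 1 as $\epsilon\to0$. It is therefore bounded away from zero, which proves part 2. ∎

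### C. A non-causal rate function

Let $\mathcal X=\{0,1\}$, $\mathcal Y=\{0,1,\star\}$ and $n=4k$, with $Q$ uniform. Let $P(\cdot|\mathbf y)$ be uniform over those $\mathbf x$ for which $y_{2k+i}\in\{x_i,\star\}$ for all $i\le2k$. For such a pair, $n$ times (1) is the number of unerased letters in the second half of $\mathbf y$.

**Lemma 6.** *For $\epsilon<1/3$, this rate function has redundancy at least $n/8+\log(1-3\epsilon)$.*

*Proof.* Suppose that a loss $\Delta\le k$ is achieved. Let $X'=\mathbf X_1^k$ and $X''=\mathbf X_{k+1}^{2k}$. Consider three channels that emit $\star$ during the first half and then reveal $X'$ alone, $X''$ alone, or both. The pair $(X',X'')$ is the same function of $(M,S)$ over all three.

Put $l=\lceil k-\Delta\rceil$. By Lemma 1, there are a value of $S$ and a set of messages of measure at least $1-3\epsilon$ for which all three decodings succeed. For these messages, $l$ bits are recovered from $X'$ and from $X''$ separately, and $l+k$ bits are recovered from the pair.

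For $w\in\{0,1\}^l$, let $n'_w$ and $n''_w$ count the values of $X'$ and $X''$ whose decoded string starts with $w$. Each family sums to at most $2^k$. At most $n'_wn''_w$ extensions of $w$ by $k$ bits can occur among the successful messages. By Cauchy–Schwarz,
$$1-3\epsilon\le2^{-l}\sum_w\min\{1,2^{-k}n'_wn''_w\}\le2^{-l-k/2}\sum_w\sqrt{n'_wn''_w}\le2^{\Delta-k/2}.\qquad∎$$

Thus the fixed-rate characterization (1) does not extend to adaptive systems without a further condition such as causality.

## VII. Comments & further research

### A. Comparison with previous results and techniques

The model, the form (1), the causality condition and the use of mixtures come from [1]. The division into rateless blocks comes from [4], [2]. Other work on individual noise sequences [5]–[7] mainly identifies first-order rates. The redundancy converse in [5] measures the cost of competing with a large class of reference codes. Corollary 3.1 concerns adaptation alone, since each function (1) costs only $\log(1/\epsilon)$ bits at a fixed rate.

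Maximal inequalities were used for rateless decoding by Polyanskiy, Poor and Verdú [8] and by Blits [9], and [1] mentions them for product metrics. They handle the decision times within one block. When decisions are final, a union bound over the blocks remains. Step 3 in the proof of Theorem 2 removes it.

Keeping a whole tree of hypotheses is familiar from sequential decoding [10] and anytime coding [11]. Lemma 3 is a simple form of the spine description of a conditioned tree [12]. The blocks (11) follow the classical solution of the two-egg puzzle. Mixing a continued estimator with a restarted one is a device from universal source coding [13].

Lemma 2(a) and (b) are changes of measure in the style of Verdú and Han [14]. Channels that fail at a random time were studied by Varshney, Mitter and Goyal [15]. A square-root balance between checking and lost work also occurs in interactive coding [16]. Lemma 6 adapts the converse for priority encoding transmission [17].

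### B. Further research

The two sides of (13) differ by $\log(48/q_{\min})$, and the exact constant at a fixed $\epsilon$ remains open. So does the order of $\Delta_n(\hat I)$ for binary outputs. Continuous inputs, including the Gaussian rate functions of [1], are not treated here. The constant in Lemma 5 is large and has not been optimized.

Finally, Theorem 2 protects the output at any one prescribed time, which is what Definition 1 requires. The scheme of [1] also makes its intermediate decisions final. We do not know whether this stronger property forces the order $\sqrt{n\log n}$.

## Appendix: Proof of Lemma 4

The empirical distribution maximizes the likelihood, so $\sum_{i\le j}\log(q\bar p(z_i))\le\Phi(\mathbf z^j)$. Therefore
$$\Phi(\mathbf z^k)-\Phi(\mathbf z^j)\le(k-j)\sum_zp(z)\log(q\bar p(z)).$$
Both claims are invariant under a change of units, so we work in nats.

Use the inner product $\langle f,g\rangle=\frac1q\sum_zf(z)g(z)$ and its norm. Put $v=qp-1$ and $h=\sqrt{q\bar p}-1$. From $\|1+h\|=1$ we get $2\langle1,h\rangle=-\|h\|^2$. Since $\ln(q\bar p)\le2h$,
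$$\sum_zp(z)\ln(q\bar p(z))\le2\langle1+v,h\rangle\le\|h\|\,(2\|v\|-\|h\|).\tag{19}$$

Each entry of a vector with zero sum is at most half its $\ell_1$ norm in absolute value. Together with Pinsker's inequality, this gives
$$\|v\|^2\le\frac q2\Big(\sum_z|p(z)-1/q|\Big)^2\le qI(p).$$
The divergence lies between the squared Hellinger distance and the $\chi^2$ divergence, so
$$\|h\|^2\le I(\bar p)\le\|h(h+2)\|^2\le(1+\sqrt q)^2\|h\|^2\le4q\|h\|^2 .$$
Hence (19) is at most $2\sqrt{qI(p)I(\bar p)}$. If $I(p)\le I(\bar p)/(16q^2)$, then $4\|v\|^2\le I(\bar p)/(4q)\le\|h\|^2$, and (19) is at most zero. ∎
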